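\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{example}[proposition]{Example}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Pk}{\mathbb{P}}
\newcommand{\debar}{\bar{\partial}}
\newcommand{\PS}{\mathcal{PS}}
\newcommand{\PP}{\mathcal{PP}}
\newcommand{\Ta}{\mathcal{T}}
\newcommand{\Cu}{\mathcal{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}

\title{A pullback operation on positive currents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $f\colon X\to Y$ be a holomorphic mapping from a compact complex manifold, and assume that $X$ or $Y$ is K\"ahler.
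We extend Samuelsson Kalm's pullback of pseudosmooth currents, together with its calculus, to a class containing all closed
positive currents and all positive pluriharmonic currents on $Y$, of any bidegree. Nothing is assumed about the rank or the fibers of $f$.
The extension induces the usual pullback in de~Rham, Dolbeault, Bott--Chern, and Aeppli cohomology, and it agrees with the pullbacks of
M\'eo and of Dinh--Sibony. We show that neither the compactness nor the K\"ahler assumption can be dropped.
The construction uses a generalized limit, and we show that in general no such pullback is Borel measurable.
\end{abstract}

\maketitle
\thispagestyle{empty}

\section{Introduction}
Smooth forms can be pulled back under any holomorphic mapping, but currents in general cannot.
Samuelsson Kalm \cite{SK} found a class of currents for which this is always possible. It is the class $\PS(Y)$ of \emph{pseudosmooth} currents,
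whose germs are spanned by holomorphic direct images $g_*\alpha$ of test forms $\alpha$.
For a holomorphic mapping $f\colon X\to Y$ into a Hermitian manifold, \cite[Theorem~1.1]{SK} gives a linear extension
$f^*\colon\PS(Y)\to\PS(X)$ of the pullback of smooth forms such that
\begin{equation}\label{modul}
f^*(\varphi\wedge\mu)=f^*\varphi\wedge f^*\mu \quad\text{for smooth } \varphi,
\end{equation}
\begin{equation}\label{deriv}
f^*d\mu=df^*\mu,\quad f^*\debar\mu=\debar f^*\mu,\quad f^*\partial\mu=\partial f^*\mu.
\end{equation}
Analytic cycles are pseudosmooth, but the closed positive currents of pluripotential theory and dynamics in general are not.
In this paper we extend $f^*$ to them.

A current $T$ is \emph{positive plurisubharmonic} if $T\geq 0$ and $dd^cT\geq 0$. This includes the positive currents that are closed or $dd^c$-closed.
Consider the currents
\begin{equation}\label{gen}
\pr_*(\alpha\wedge T),
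\end{equation}
where $W$ is a compact K\"ahler manifold (possibly a point), $\pr\colon Y\times W\to Y$ is the projection, $\alpha$ is a smooth form, and $T$ is a positive
plurisubharmonic current on $Y\times W$. Let $\PP(Y)$, the \emph{pseudopositive} currents, be the smallest vector space that contains $\PS(Y)$ and the currents
\eqref{gen} and is closed under $\partial$ and $\debar$. We write $\Cu(X)$ for the space of all currents on $X$.
An irreducible compact analytic space is in the \emph{Fujiki class} if it is bimeromorphic to a compact K\"ahler manifold.

\begin{theorem}\label{thm1}
Let $f\colon X\to Y$ be a holomorphic mapping from a complex manifold to a Hermitian manifold. There are a space of currents $\Ta_f(Y)$, closed under
$\partial$, $\debar$, and products with smooth forms, and a linear mapping $f^*\colon\Ta_f(Y)\to\Cu(X)$ that preserves bidegree, satisfies
\eqref{modul} and \eqref{deriv}, and has the following properties.
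\begin{itemize}
\item[(a)] $\PS(Y)\subset\Ta_f(Y)$, and on $\PS(Y)$ the mapping $f^*$ is the pullback of \cite{SK}.
\item[(b)] If $X$ is compact and $f(X)$ is in the Fujiki class, in particular if $X$ is compact and $X$ or $Y$ is K\"ahler, then
$\PP(Y)\subset\Ta_f(Y)$.
\item[(c)] If $X$ is compact K\"ahler, then $f^*$ maps $\PP(Y)$ into $\PP(X)$, and it maps closed positive currents to differences of closed positive currents.
\item[(d)] If $g\colon X'\to X$ is a holomorphic submersion, for instance the inclusion of an open set, then $\Ta_f(Y)\subset\Ta_{f\circ g}(Y)$ and
$(f\circ g)^*\mu=g^*f^*\mu$. If $f$ is a submersion, then $\Ta_f(Y)=\Cu(Y)$ and $f^*$ is the usual pullback.
\item[(e)] If the non-empty fibers of $f$ have dimension $\dim X-\dim Y$, then each positive $dd^c$-closed $T$ is in $\Ta_f(Y)$ and $f^*T$ is the pullback of
Dinh--Sibony \cite{DS07}. If $T$ is a closed positive $(1,1)$-current whose local potentials $u$ satisfy $u\circ f\in L^1_{loc}$, then $T\in\Ta_f(Y)$ and
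locally $f^*T=dd^c(u\circ f)$.
\end{itemize}
\end{theorem}

Thus every closed positive current has a pullback under every holomorphic mapping between compact K\"ahler manifolds. On such manifolds
$\PP$ is preserved by both direct and inverse images. By (d), part (e) applies on any open subset of $X$ where its assumptions hold.
For every $f$, the space $\Ta_f(Y)$ also contains the forms with locally bounded coefficients and the subanalytic chains, see Example~\ref{suban}.
It cannot contain all currents even if $X$ is the origin in $Y=\C$, because of \eqref{modul} and the identity $z\cdot(1/z)=1$.

\begin{theorem}\label{thm2}
Let $f\colon X\to Y$ be as in Theorem~\ref{thm1} and let $\mu\in\Ta_f(Y)$. If $d\mu=0$, then
\begin{equation}\label{kohom}
[f^*\mu]=f^*[\mu]
\end{equation}
in de~Rham cohomology. If $X$ is compact, then \eqref{kohom} also holds in Dolbeault, Bott--Chern, and Aeppli cohomology, whenever $\mu$ defines a class there.
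\end{theorem}

For $\mu\in\PS(Y)$, the de~Rham statement is \cite[Theorem~1.2]{SK} if $X$ and $Y$ are compact and $Y$ is ``good'', that is, its diagonal
is cut out by a section of a vector bundle. It is suggested in \cite{SK} that goodness should be unnecessary, and Theorem~\ref{thm2} confirms this.

One may ask whether Theorem~\ref{thm1}~(b) holds for all $f$, or at least for all mappings between compact manifolds. Since our $f^*$ depends on a generalized limit
in the sense of Banach, one may also ask for a construction by ordinary limits. The answer to both questions is negative, whichever construction is used.

\begin{theorem}\label{thm3}
\emph{(a)} For each of the following types there are a holomorphic mapping $f\colon X\to Y$ of that type and a closed positive current $T$ on $Y$, smooth outside a hypersurface $H$,
such that the smooth form $f^*(T|_{Y\setminus H})$ is not the restriction to $X\setminus f^{-1}(H)$ of a current on $X$:
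\begin{itemize}
\item[(i)] $Y$ is compact and $f$ is the inclusion of a smooth hypersurface;
\item[(ii)] $Y$ is compact and $f$ is the blowup along a submanifold;
\item[(iii)] $Y=\Pk^2\times\Pk^1$ and $X=\C\times\Pk^1$.
\end{itemize}

\emph{(b)} Let $f\colon\Pk^1\to\Pk^1\times\Pk^1$, $f(z)=(z,0)$. No linear extension of $f^*$ from the smooth forms to a space containing the closed positive
$(1,1)$-currents is Borel measurable on the cone of these currents, for the weak topologies.
\end{theorem}

In (a), $T$ is not in the domain of any extension of the pullback of smooth forms satisfying \eqref{modul}.
Indeed, $\varphi T$ is smooth if $\varphi$ is a test function in $Y\setminus H$, so \eqref{modul} prescribes $f^*T$ outside $f^{-1}(H)$.

\smallskip

Let us describe the construction. In local coordinates on $Y$, the mappings
\begin{equation}\label{Ft}
F_t(x,v)=f(x)+tv,\qquad v\in\C^n,\quad n=\dim Y,
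\end{equation}
are submersions for $t\in\C^*$, so $F_t^*\mu$ is defined for any current $\mu$. We let $\Ta_f(Y)$ consist of those $\mu$ for which $F_t^*\mu$ stays weakly bounded as $t\to 0$.
Fix a generalized limit $\Lambda$ as $t\to0$. The local currents $\Lambda F_t^*\mu$ patch to a current $\sigma_f(\mu)$ on the total space of
$\pi\colon f^*TY\to X$, and we set
\begin{equation}\label{def}
f^*\mu=\pi_*\big(U_f\wedge\sigma_f(\mu)\big).
\end{equation}
Here $U_f$ is a Thom form of bidegree $(n,n)$ built from the Chern forms of $Y$. It is chosen so that \eqref{def} gives back the pullback of \cite{SK} as a current, and not just
its class. For example, if $Y=\C^n$ with the standard metric, one can take $U_f$ to be a radial volume form in $v$. Then $f^*\mu$ is the generalized limit of the pullbacks of the mollifications of $\mu$.
In general $f^*$ depends on the metric, on $U_f$, and on $\Lambda$. It is neither continuous nor functorial, since this fails already on $\PS(Y)$, see \cite[Remark~5.4 and Example~7.1]{SK}.

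\smallskip

We now compare with earlier work. The pullback in \cite{SK} builds on the Gysin mappings of \cite{Fulton} and \cite{AESWY}.
M\'eo \cite{Meo} defined the pullback of closed positive $(1,1)$-currents under surjective mappings, and showed by a local example that in higher bidegree the mass near an exceptional set can be infinite.
Theorem~\ref{thm3}~(a) is in the spirit of that example, but (i) and (ii) take place on compact manifolds and exclude extensions of any order.
Dinh and Sibony \cite{DS07} treated all bidegrees for equidimensional mappings. For dominant mappings of compact K\"ahler manifolds they also defined a strict transform, which in general
is not in the class $f^*[T]$. The pullbacks defined by super-potentials \cite{DS09} and by regularization \cite{Truong} respect cohomology, but apply only to currents that are admissible for $f$;
see \cite[Section~4.3]{BDG} for a recent account.

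Our construction rests on the theory of tangent currents of Dinh and Sibony \cite{DS18}: $\sigma_f(T)$ is an average of tangent currents to $1\otimes T$ along the graph of $f$.
A connection between tangent currents and the pullback of $\PS$-currents is anticipated in \cite{SK}, and \eqref{def} makes it precise.
That tangent currents can be computed in holomorphic charts is in \cite{DS18,KV}.
Their existence is due to Dinh--Sibony \cite{DS18} for closed positive currents in K\"ahler manifolds, to Vu \cite{Vu} in non-K\"ahler settings, and to Nguy\^en \cite{Nguyen}
for classes of plurisubharmonic currents. Proposition~\ref{massa} is a result of this kind, and we include a direct proof of the version that we need.

Section~\ref{prelim} contains preliminaries and the Thom form. The currents $\sigma(\mu)$ are studied in Section~\ref{tangent} and give a Gysin mapping in Section~\ref{gysin}.
Theorems~\ref{thm1}, \ref{thm2}, and \ref{thm3} are proved in Sections~\ref{pullback}, \ref{cohom}, and \ref{obstr}, respectively. Meromorphic mappings are treated in Remark~\ref{mero}.

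\section{Preliminaries and $\PP$-currents}\label{prelim}
Manifolds are second countable and, without loss of generality, connected, and $\dim Y\geq1$. We use $d^c=(\partial-\debar)/4\pi i$.
Pullbacks under projections are often left out of the notation.

Positivity is meant in the weak sense, see \cite[Chapter~III.1]{Demailly}. If $T\geq0$ has bidimension $(r,r)$, $\omega$ is a Hermitian form, and $\xi$ is a continuous $(r,r)$-form, then
\begin{equation}\label{trace}
|T\wedge\xi|\leq C|\xi|_\omega\, T\wedge\omega^r,
\end{equation}
where $C$ depends only on the dimension. Positive plurisubharmonic currents are preserved by proper direct images, by pullback under submersions, and by local mollification.
For such a current the mass of $dd^cT$ on a compact set is bounded by a constant times the mass of $T$ on a neighborhood, by Stokes' theorem.

By Leibniz' rule, $\PP(Y)$ is closed under products with smooth forms. If $V$ is compact K\"ahler and $g\colon V\to Y$ is holomorphic, then
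\begin{equation}\label{push}
g_*\PP(V)\subset\PP(Y).
\end{equation}
Indeed, $g_*$ preserves $\PS$, and $g\circ\pr\colon V\times W\to Y$ is its graph embedding into $Y\times(V\times W)$ followed by the projection.

\subsection{Cohomology}
We treat the four cohomology theories simultaneously, using the following terminology for a current $\mu$ and a smooth form $\xi$.
\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l|l|l}
 & $\mu$ is closed & $\mu$ is exact & $\xi$ is dually closed\\ \hline
de~Rham & $d\mu=0$ & $\mu=d\nu$ & $d\xi=0$\\
Dolbeault & $\debar\mu=0$ & $\mu=\debar\nu$ & $\debar\xi=0$\\
Bott--Chern & $\partial\mu=\debar\mu=0$ & $\mu=\partial\debar\nu$ & $\partial\debar\xi=0$\\
Aeppli & $\partial\debar\mu=0$ & $\mu=\partial\nu+\debar\nu'$ & $\partial\xi=\debar\xi=0$
\end{tabular}
\end{center}
This terminology is used only here and in Section~\ref{cohom}; elsewhere closed means $d$-closed.
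An exact current annihilates the dually closed test forms. The next lemma is standard.

\begin{lemma}\label{reps}
Fix one of the four theories and let $\mu$ be a closed current on a complex manifold $Z$.
\begin{itemize}
\item[(a)] $\mu$ is the sum of a closed smooth form and an exact current. If $\operatorname{supp}\mu$ belongs to a paracompactifying family of supports $\Phi$, then the smooth form and the potentials $\nu,\nu'$
can be taken with supports in $\Phi$.
\item[(b)] Assume that $Z$ is compact or that the theory is de~Rham's. If $\mu$ annihilates all dually closed test forms, then $\mu$ is exact.
\end{itemize}
\end{lemma}

\begin{proof}
(a): Let $K$ be the quotient of the currents with support in $\Phi$ by the smooth forms with support in $\Phi$. Forms and currents both give fine resolutions of $\C$, of the holomorphic $p$-forms,
and of their conjugates. Hence $K$ is exact for each of $d$, $\debar$, and $\partial$. This settles the first two theories.

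We show by induction on $p$ that if $k\in K^{p,q}$ and $\partial k=\debar k=0$, then $k\in\partial\debar K$; for $p<0$ there is nothing to prove. Write $k=\partial a$ with $a\in K^{p-1,q}$.
By induction $\debar a=\debar\partial b$. Thus $a=\partial b+\debar c$ and $k=\partial\debar c$. Finally, if $\partial\debar k=0$, then $\debar k=\debar\partial b$ by what we just proved, so $k=\partial b+\debar c$.

(b): By (a) we can assume that $\mu$ is smooth. The claim is then Poincar\'e duality, Serre duality, or the duality between Bott--Chern and Aeppli cohomology \cite{Schweitzer}.
\end{proof}

\subsection{A Thom form}
Let $\pi\colon N\to S$ be a Hermitian holomorphic vector bundle of rank $n\geq1$, with Chern forms $\hat c_j=\hat c_j(N)$. We identify $S$ with the zero section.
Let $p\colon\Pk(N)\to S$ be the bundle of lines, let $q\colon N\setminus S\to\Pk(N)$ be the natural mapping, and let $\vartheta=\hat c_1(\mathcal O(1))$.
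If $u=\log|v|^2$ on $N\setminus S$, then $dd^cu=q^*\vartheta$.

\begin{lemma}\label{thom}
There is a smooth real closed $(n,n)$-form $U$ on $N$ that vanishes where $|v|\geq1$, equals $\pi^*\hat c_n$ near $S$, and has the fiber integrals
\begin{equation}\label{fiber}
q_*U=\sum_{k=1}^n p^*\hat c_{n-k}\wedge\vartheta^{k-1},\qquad \pi_*U=1.
\end{equation}
\end{lemma}

\begin{proof}
For an exact sequence $0\to E'\to E\to E''\to0$ of Hermitian holomorphic bundles, $\hat c(E)-\hat c(E')\wedge\hat c(E'')$ is $dd^c$ of a smooth form, by Bott--Chern \cite{BC}.
The bundle $E=p^*N\otimes\mathcal O(1)$ has a tautological holomorphic section of norm $1$, which spans a flat subbundle $E'$. Since $E''$ has rank $n-1$ we get
\[
\sum_{k=0}^n\hat c_{n-k}\wedge\vartheta^k=\hat c_n(E)=dd^c\gamma
\]
for a smooth real $(n-1,n-1)$-form $\gamma$ on $\Pk(N)$. Let $\chi$ be a smooth real function on $\mathbb R$ with $\chi'=0$ on $(-\infty,-1]$ and $\chi'=1$ on $[0,\infty)$, and put
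\[
U=\sum_{k=0}^n\hat c_{n-k}\wedge(dd^c\chi(u))^k-dd^c\big(\chi'(u)\,q^*\gamma\big).
\]
Everything but \eqref{fiber} is clear. We have $dd^c\chi(u)=\chi''du\wedge d^cu+\chi'\vartheta$, so the part of $U$ that contains both $du$ and $d^cu$ is
\[
du\wedge d^cu\wedge\Big(\sum_{k=1}^n k\chi''(\chi')^{k-1}\hat c_{n-k}\wedge\vartheta^{k-1}-\chi'''\gamma\Big).
\]
The integral of $\psi(u)\,du\wedge d^cu$ over a fiber of $q$ is $\int_{\mathbb R}\psi$. Since $\int k\chi''(\chi')^{k-1}=1$ and $\int\chi'''=0$, the first formula follows. Applying $p_*$ gives $\pi_*U=p_*\vartheta^{n-1}=1$.
\end{proof}

The properties in Lemma~\ref{thom} are preserved if $N$ and $U$ are pulled back under a holomorphic mapping $S'\to S$.

\subsection{A generalized limit}
Fix a free ultrafilter on $\N$. If $\psi$ is bounded and continuous on $\{t\in\C:0<|t|\leq t_0\}$, let $\Lambda\psi$ be the limit along the ultrafilter of the averages of $\psi$ over
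$\{e^{-k}\leq|t|\leq t_0\}$ with respect to the Haar measure of $\C^*$. This is independent of $t_0$. The functional $\Lambda$ is linear and positive, and
\begin{equation}\label{mean}
\Lambda1=1,\qquad|\Lambda\psi|\leq\limsup_{t\to0}|\psi(t)|,\qquad \Lambda\big(\psi(c\,\cdot)\big)=\Lambda\psi\quad\text{for } c\in\C^*.
\end{equation}
In particular, $\Lambda\psi=\lim_{t\to0}\psi(t)$ if this limit exists.

\section{Tame currents and their tangent currents}\label{tangent}
Let $i\colon S\to Z$ be the inclusion of a closed complex submanifold of codimension $n\geq1$, with normal bundle $\pi\colon N\to S$.
An \emph{adapted chart} is a chart $O'\times O''$ with coordinates $(x,z)$, where $O''$ is a ball around $0\in\C^n$ and $S=\{z=0\}$. It identifies $N|_{O'}$ with $O'\times\C^n$. We let $a_t(x,v)=(x,tv)$.

We use the deformation to the normal cone, \cite[Chapter~5]{Fulton}. This is a complex manifold $M$ with a holomorphic submersion $t\colon M\to\C$ and a holomorphic mapping $\kappa\colon M\to Z$.
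For $t\neq0$, $\kappa$ maps the fiber $M_t$ biholomorphically onto $Z$, whereas $M_0=N$ and $\kappa|_{M_0}=i\circ\pi$. Over an adapted chart,
\[
M=\{(x,v,t): x\in O',\ tv\in O''\},\qquad \kappa(x,v,t)=(x,tv).
\]
For a current $\mu$ on $Z$ and $t\neq0$, let $\mu_t$ be the corresponding current on $M_t$; in an adapted chart $\mu_t=a_t^*\mu$. If $\Xi$ is a form on $M$, let $\Xi_t$ be its pullback to $M_t$.

\begin{definition}
A current $\mu$ on $Z$ is \emph{tame along $S$} if, for each test form $\Xi$ on $M$, the continuous function $t\mapsto\langle\mu_t,\Xi_t\rangle$ is bounded as $t\to0$. In this case we define $\sigma(\mu)$ by
\begin{equation}\label{sigma}
\langle\sigma(\mu),\Xi_0\rangle=\Lambda\langle\mu_t,\Xi_t\rangle.
\end{equation}
\end{definition}

Each test form on $N$ is $\Xi_0$ for some test form $\Xi$. If $\Xi_0=0$, then by Taylor's formula $\Xi_t=t\Xi'_t+\bar t\Xi''_t$ for test forms $\Xi'$ and $\Xi''$, and hence $\langle\mu_t,\Xi_t\rangle\to0$.
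Thus \eqref{sigma} is well defined.

By a partition of unity and the Banach--Steinhaus theorem, $\mu$ is tame if and only if, in each of a family of adapted charts covering $S$,
$\langle a_t^*\mu,\xi\rangle$ is bounded as $t\to0$ for all test forms $\xi$ on $O'\times\C^n$. The family $a_t^*\mu$ is then equicontinuous on each compact set, and
\[
\langle\sigma(\mu),\xi\rangle=\Lambda\langle a_t^*\mu,\xi\rangle.
\]
It follows that $\sigma(\mu)$ is a current on $N$, and that tameness and $\sigma$ are local along $S$.

\begin{proposition}\label{kalkyl}
The mapping $\sigma$ is linear and preserves bidegree and positivity. Let $\mu$ be tame along $S$.
\begin{itemize}
\item[(a)] $a_c^*\sigma(\mu)=\sigma(\mu)$ for all $c\in\C^*$.
\item[(b)] $\partial\mu$ and $\debar\mu$ are tame, and $\sigma$ commutes with $\partial$ and $\debar$.
\item[(c)] If $\varphi$ is smooth, then $\varphi$ and $\varphi\wedge\mu$ are tame, $\sigma(\varphi)=\pi^*i^*\varphi$, and $\sigma(\varphi\wedge\mu)=\pi^*i^*\varphi\wedge\sigma(\mu)$.
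\item[(d)] If $W$ is a compact complex manifold and $\nu$ is a current on $Z\times W$ that is tame along $S\times W$, then $\pr_*\nu$ is tame along $S$ and $\sigma(\pr_*\nu)=\pr_*\sigma(\nu)$.
\end{itemize}
\end{proposition}

\begin{proof}
The first sentence is clear, and (a) follows from \eqref{mean} since $a_c^*a_t^*=a_{ct}^*$. For (b) and (c), apply \eqref{sigma} to the test forms $\partial\Xi$, $\debar\Xi$, and $\kappa^*\varphi\wedge\Xi$, and note that $\sigma(1)=1$.
For (d), the deformation space of $S\times W\subset Z\times W$ is $M\times W$, and a test form on $M$ pulls back to a test form there.
\end{proof}

Let $\overline N=\Pk(N\oplus\C)$ be the projective completion of $N$. As explained in the introduction, the following result goes back to \cite{DS18}, see also \cite{Vu,Nguyen}.

\begin{proposition}\label{massa}
Assume that $S$ is compact and K\"ahler, and let $T$ be a positive plurisubharmonic current on $Z$. Then $T$ is tame along $S$, and $\sigma(T)$ extends to a positive plurisubharmonic current on $\overline N$.
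The extension is closed if $T$ is closed.
\end{proposition}

\begin{proof}
Let $(r,r)$ be the bidimension of $T$, and let $h(x,v)$ be the squared norm of a Hermitian metric on $N$. Let $\tau$ be the coordinate on the second summand of $N\oplus\C$.
If $\omega_S$ is a large multiple of a K\"ahler form on $S$, then $\omega_S+dd^c\log(h+|\tau|^2)$ is the pullback of a K\"ahler form $\Omega_0$ on $\overline N$.
On $N$ we have $\Omega_0=\omega_S+dd^c\log(h+1)$.

By a partition of unity we find, near $S$, a Hermitian form $\omega$ with $i^*\omega=\omega_S$ and a smooth function $\rho\geq0$, vanishing only on $S$, such that
$\rho=h(x,z)+O(|z|^3)$ in each adapted chart. Then
\begin{equation}\label{skala}
|t|^{-2}a_t^*\rho=h+O(|t|),\qquad a_t^*\omega=\omega_S+O(|t|)
\end{equation}
in the $C^2$-norm on compact subsets of $O'\times\C^n$. Let $b=1/(4r+4)$, and for $\epsilon>0$ put
\[
\phi_\epsilon=\log(\rho+\epsilon^2)+(\rho+\epsilon^2)^b,\qquad \Omega_\epsilon=\omega+dd^c\phi_\epsilon,\qquad P_\epsilon=\sum_{j=0}^{r-1}\Omega_\epsilon^j\wedge\omega^{r-1-j}.
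\]
Since $dd^c\phi_\epsilon\wedge P_\epsilon=\Omega_\epsilon^r-\omega^r$ we have
\begin{equation}\label{fel}
dd^c(\phi_\epsilon P_\epsilon)=\Omega_\epsilon^r-\omega^r+E_\epsilon,
\end{equation}
where $E_\epsilon$ collects the terms in which a derivative falls on $P_\epsilon$.

\emph{Step 1: pointwise estimates.} We claim that there is a neighborhood $O$ of $S$ in which, for all small $\epsilon$,
\begin{equation}\label{punkt}
\phi_\epsilon\leq0,\qquad\Omega_\epsilon>0,\qquad|T\wedge E_\epsilon|\leq\tfrac12\,T\wedge\Omega_\epsilon^r.
\end{equation}
The first inequality is clear. For the others we can work over a compact part of one adapted chart. Given a point $(x,z)$, let $\lambda=(\rho(x,z)+\epsilon^2)^{1/2}$, $v=z/\lambda$, and $\tau=\epsilon/\lambda$.
Then $(x,v,\tau)$ lies in a fixed compact subset of $\{(v,\tau)\neq0\}$, and $\lambda$ is as small as we wish if $O$ and $\epsilon$ are small.
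Regard $\lambda$ and $\tau$ as constants. By \eqref{skala}, at the point $(x,v)$,
\[
a_\lambda^*\Omega_\epsilon=A+\lambda^{2b}B+O(\lambda),\qquad A=\omega_S+dd^c\log(h+\tau^2),\quad B=dd^c(h+\tau^2)^b.
\]
Since $\Omega_0>0$, the form $A$ is semipositive. It degenerates only if $\tau=0$, and then only on the radial complex line, where $B>0$.
By compactness there are $\delta,c>0$ such that $A+\delta B\geq c\beta$, where $\beta$ is the Euclidean form in $(x,v)$.
For $\lambda^{2b}\leq\delta$ we have $A+\lambda^{2b}B\geq\lambda^{2b}\delta^{-1}(A+\delta B)$. As $2b<1$ it follows that
\begin{equation}\label{nedre}
a_\lambda^*\Omega_\epsilon\geq c'\lambda^{2b}\beta
\end{equation}
at $(x,v)$ for small $\lambda$, with $c'>0$.

Each term of $\partial P_\epsilon$, $\debar P_\epsilon$, and $\partial\debar P_\epsilon$ contains a factor $\partial\omega$, $\debar\omega$, or $\partial\debar\omega$.
After applying $a_\lambda^*$ these factors are $O(\lambda)$, by \eqref{skala} and since $d\omega_S=0$. Moreover, at $(x,v)$ the pullbacks of $\omega$, $\Omega_\epsilon$, and $d\phi_\epsilon$ are bounded,
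and that of $\phi_\epsilon$ is $O(|\log\lambda|)$. Thus $a_\lambda^*E_\epsilon=O(\lambda|\log\lambda|)$. By \eqref{nedre},
\[
|E_\epsilon|_{\Omega_\epsilon}\leq C\lambda^{1-2br}|\log\lambda|\leq C\lambda^{1/2}|\log\lambda|
\]
at $(x,z)$. In view of \eqref{trace}, this proves \eqref{punkt}.

\emph{Step 2: the mass bound.} Let $\theta\geq0$ be a test function in $O$ that is $1$ near $S$. Since $dd^cT\geq0$, $\phi_\epsilon\leq0$, and $P_\epsilon$ is strongly positive, \eqref{fel} gives
\[
0\geq\int dd^cT\wedge\theta\phi_\epsilon P_\epsilon=\int T\wedge dd^c(\theta\phi_\epsilon P_\epsilon)=\int\theta\,T\wedge(\Omega_\epsilon^r-\omega^r+E_\epsilon)+O(1).
\]
Here $O(1)$ stands for the terms with derivatives of $\theta$. These are supported away from $S$, where $\phi_\epsilon$ and its derivatives are bounded uniformly in $\epsilon$. By \eqref{punkt} we conclude that
\begin{equation}\label{bound}
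\int\theta\,T\wedge\Omega_\epsilon^r\leq C
\end{equation}
with $C$ independent of $\epsilon$. By \eqref{skala}, $a_t^*\Omega_{|t|}\to\Omega_0$ locally uniformly as $t\to0$. Hence $a_t^*T$ has locally bounded mass, and $T$ is tame.
If $0\leq\zeta\leq1$ is a test function on $M$, it also follows that
$\langle\sigma(T),\zeta_0\Omega_0^r\rangle=\Lambda\langle T_t,\zeta_t\,\kappa^*\Omega_{|t|}^r\rangle\leq C$. So $\sigma(T)$ has finite total mass with respect to $\Omega_0$.

\emph{Step 3: extension to $\overline N$.} Write $\sigma=\sigma(T)$. By Proposition~\ref{kalkyl} it is positive plurisubharmonic, and closed if $T$ is.
Near a point at infinity choose coordinates $(y,w)$ on $\overline N$ such that $q(y,w)=y$, $\overline N\setminus N=\{w=0\}$, and $a_c(y,w)=(y,w/c)$.
The measure $\sigma\wedge(dd^c|y|^2)^r$ on $\{w\neq0\}$ is invariant under all $a_c$ and has finite mass near $\{w=0\}$, so it vanishes.
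For $\beta_\delta=dd^c(|y|^2+\delta|w|^2)$ we thus have $\sigma\wedge\beta_\delta^r=O(\delta)$.
A test form in which $dw\wedge d\bar w$ does not occur has $\beta_\delta$-norm $O(\delta^{-1/2})$. Letting $\delta\to0$ in \eqref{trace} we see that $\sigma$ annihilates such forms.
This means that $\sigma$ contains neither $dw$ nor $d\bar w$. By invariance its coefficients are independent of $w$, so $\sigma=q^*\sigma'$ on $N\setminus S$ for a current $\sigma'$ on $\Pk(N)$.
The current $\sigma'$ is positive plurisubharmonic, and closed if $\sigma$ is. Since $q$ extends to a submersion $\overline N\setminus S\to\Pk(N)$, $q^*\sigma'$ gives the extension.
\end{proof}

\begin{remark}\label{yta}
If $T$ is closed, then $\int\theta\,T\wedge dd^c\phi_\epsilon\wedge P_\epsilon=\int\phi_\epsilon T\wedge dd^c(\theta P_\epsilon)$, so in Step~2 one can replace $E_\epsilon$ by $\phi_\epsilon dd^cP_\epsilon$.
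Since $P_\epsilon$ is a linear combination of the forms $\omega^j\wedge(dd^c\phi_\epsilon)^{r-1-j}$, it then suffices that $\omega_S$ is a Hermitian form with $dd^c(\omega_S^j)=0$ for all $j$; this is the type of condition used in \cite{Vu}.
Every compact complex surface has such a form \cite{Gauduchon}.
\end{remark}

\section{Gysin mappings}\label{gysin}
We keep the notation of Section~\ref{tangent}. Assume that $N$ has a Hermitian metric and let $U$ be as in Lemma~\ref{thom}. For $\mu$ tame along $S$ we define
\begin{equation}\label{gys}
i^!\mu=\pi_*\big(U\wedge\sigma(\mu)\big).
\end{equation}
Since $\pi_*U=1$,
\begin{equation}\label{basic}
\sigma(\mu)=\pi^*\nu\quad\Longrightarrow\quad i^!\mu=\nu.
\end{equation}

\begin{proposition}\label{gyprop}
The mapping $i^!$ is linear, preserves bidegree, and commutes with $d$, $\debar$, and $\partial$. For smooth $\varphi$ we have $i^!\varphi=i^*\varphi$ and $i^!(\varphi\wedge\mu)=i^*\varphi\wedge i^!\mu$.
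\end{proposition}

\begin{proof}
This follows from Proposition~\ref{kalkyl}, \eqref{basic}, and the projection formula, since $U$ is closed and of bidegree $(n,n)$ and $\pi$ is proper on its support.
\end{proof}

Let us recall the Gysin mapping of \cite{SK}, which we denote by $i^!_{\PS}$. It is linear and local. By Hironaka's theorem and a partition of unity, a $\PS$-current is near a point of $S$ a finite sum of currents $g_*\alpha$,
where $g$ maps a manifold $V$ into an adapted chart, $\alpha$ is a test form on $V$, and one of the following holds.
\begin{itemize}
\item[(I)] $g=(g_1,0)$. Then $i^!_{\PS}g_*\alpha=\hat c_n\wedge(g_1)_*\alpha$.
\item[(II)] $g=(g_1,sg_2)$, where $s\not\equiv0$ is a holomorphic function and $g_2\colon V\to\C^n\setminus\{0\}$. Then, with $D=\operatorname{div}s$ and $e=(g_1,[g_2])\colon V\to\Pk(N)$,
\begin{equation}\label{skformel}
i^!_{\PS}g_*\alpha=\sum_{k=1}^n\hat c_{n-k}\wedge(g_1)_*\big(\alpha\wedge[D]\wedge e^*\vartheta^{k-1}\big).
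\end{equation}
\end{itemize}
See \cite[(4.1), Example~4.2, and the proof of Proposition~3.3]{SK}; on $|D|$, the Hermitian line bundle called $L$ there is $e^*\mathcal O(-1)$.

\begin{proposition}\label{samma}
Each $\mu\in\PS(Z)$ is tame along $S$, and $i^!\mu=i^!_{\PS}\mu$.
\end{proposition}

\begin{proof}
We can assume that $\mu=g_*\alpha$ is as above. In case (I), $a_t^*\mu$ is for all $t$ the direct image of $(g_1)_*\alpha$ under the zero section. The claim follows since $U=\pi^*\hat c_n$ near $S$.

In case (II), define $G\colon V\times\C\to N$ by $G(y,\ell)=(g_1(y),\ell g_2(y))$. It is proper on $\operatorname{supp}\alpha\times\C$, since $g_2$ has no zeros. We have $a_t^{-1}g(y)=G(y,s(y)/t)$, so
\[
a_t^*\mu=G_*\big(\alpha\wedge[\operatorname{div}(s-t\ell)]\big).
\]
As $t\to0$, $\log|s-t\ell|\to\log|s|$ in $L^1_{loc}(V\times\C)$. By the Poincar\'e--Lelong formula, $\mu$ is therefore tame and $\sigma(\mu)=G_*(\alpha\wedge[D\times\C])$.
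The mapping $G$ sends $\{y\}\times\C^*$ biholomorphically onto the fiber of $q$ over $e(y)$. Hence the integral of $G^*U$ with respect to $\ell$ is $e^*q_*U$, and
\[
i^!\mu=(g_1)_*\big(\alpha\wedge[D]\wedge e^*q_*U\big).
\]
By \eqref{fiber}, and since $p\circ e=g_1$, this is \eqref{skformel}.
\end{proof}

\section{The pullback operation}\label{pullback}
Let $f\colon X\to Y$ be holomorphic, with $Y$ Hermitian of dimension $n$. Let $Z=X\times Y$ and let $i\colon X\to Z$ be the graph embedding. We identify $X$ with $S=i(X)$, so that $N=f^*TY$.
We fix a form as in Lemma~\ref{thom} on $TY$, independently of $f$, and use its pullback $U_f$ to $N$ in \eqref{gys}.

\subsection{Definition and basic properties}
\begin{definition}
We let $\Ta_f(Y)$ be the space of currents $\mu$ on $Y$ such that $1\otimes\mu$ is tame along $S$. For such $\mu$ we put $\sigma_f(\mu)=\sigma(1\otimes\mu)$ and $f^*\mu=i^!(1\otimes\mu)$.
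\end{definition}

If $y$ are local coordinates on $Y$, then $z=y-f(x)$ gives adapted charts in which $a_t^*(1\otimes\mu)=F_t^*\mu$, with $F_t$ as in \eqref{Ft}. So this is the definition \eqref{def}.

\begin{example}\label{suban}
If $\mu$ has locally bounded coefficients, then the forms $F_t^*\mu$ are locally uniformly bounded, so $\mu\in\Ta_f(Y)$.
Next let $\mu$ be integration over an oriented subanalytic submanifold $A\subset Y$. Up to sign, $F_t^*\mu$ is integration over $F_t^{-1}(A)$. These sets form a subanalytic family of constant dimension,
so their volumes in a compact set are bounded uniformly in $t$ by \cite{Hardt}. Thus subanalytic chains are in $\Ta_f(Y)$. \qed
\end{example}

\begin{proposition}\label{subm}
Let $g\colon X'\to X$ be holomorphic.
\begin{itemize}
\item[(a)] If $g$ is a submersion and $\mu\in\Ta_f(Y)$, then $\mu\in\Ta_{f\circ g}(Y)$ and $(f\circ g)^*\mu=g^*f^*\mu$.
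\item[(b)] If $f$ is a submersion, then $\Ta_f(Y)=\Cu(Y)$ and $f^*$ is the usual pullback.
\item[(c)] If $g$ is a modification and $\mu\in\Ta_{f\circ g}(Y)$, then $\mu\in\Ta_f(Y)$ and $f^*\mu=g_*(f\circ g)^*\mu$.
\end{itemize}
\end{proposition}

\begin{proof}
Let $\hat g\colon g^*N\to N$ be the natural mapping. Then $U_{f\circ g}=\hat g^*U_f$, and the mapping \eqref{Ft} for $f\circ g$ is $F_t\circ\hat g$.

(a): The mapping $\hat g^*$ is the transpose of an operator on test forms, namely fiber integration. So it preserves weak boundedness and commutes with $\Lambda$. Thus $\sigma_{f\circ g}(\mu)=\hat g^*\sigma_f(\mu)$, and (a) follows by integrating in $v$.

(b): By (a) we can assume that $f=\id_Y$. Then $A_t(y,v)=y+tv$ is a smooth family of submersions, also at $t=0$. Hence $A_t^*\mu\to A_0^*\mu=\pi^*\mu$ for any $\mu$, and \eqref{basic} applies.

(c): We have $\hat g_*(F_t\circ\hat g)^*\mu=F_t^*\mu$ for smooth $\mu$, and by continuity for all $\mu$. Since $\hat g$ is proper we get $\mu\in\Ta_f(Y)$ and $\sigma_f(\mu)=\hat g_*\sigma_{f\circ g}(\mu)$. Now use the projection formula.
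\end{proof}

If the non-empty fibers of $f$ have dimension $\dim X-\dim Y$, then by \cite[Theorem~1.1]{DS07} the pullback of smooth forms has a weakly continuous extension $f^*_{DS}$ to the positive $dd^c$-closed currents.

\begin{proposition}\label{jamfor}
\emph{(a)} If $f$ has this property and $T$ is positive and $dd^c$-closed, then $T\in\Ta_f(Y)$ and $f^*T=f^*_{DS}T$.

\emph{(b)} For any $f$, if $u$ is plurisubharmonic on $Y$ and $u\circ f\in L^1_{loc}$, then $u\in\Ta_f(Y)$ and $f^*u=u\circ f$. Hence $f^*dd^cu=dd^c(u\circ f)$.
\end{proposition}

\begin{proof}
(a): Locally $F_t=A_t\circ(f\times\id)$, with $A_t$ as above. Mollifying $T$ and using continuity, we see that $(f\times\id)^*_{DS}A_t^*T$ equals $F_t^*T$ for $t\neq0$ and $\pi^*f^*_{DS}T$ for $t=0$.
Since $A_t^*T\to A_0^*T$ it follows that $F_t^*T\to\pi^*f_{DS}^*T$, and \eqref{basic} applies.

(b): Fix $R>0$ and let $u_t(x)=\sup_{|v|\leq R}u(f(x)+tv)$. Where $u(f(x))>-\infty$, the function $v\mapsto u(f(x)+tv)-u(f(x))$ has non-negative mean value over $\{|v|\leq R\}$ and is at most $u_t(x)-u(f(x))$.
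So the mean value of its modulus is at most $2(u_t(x)-u(f(x)))$. This is locally integrable in $x$ and decreases to $0$ as $|t|\to0$. Thus $F_t^*u\to\pi^*(u\circ f)$ in $L^1_{loc}$.
\end{proof}

\subsection{Pullback of $\PP$-currents}
We will use the following estimate.

\begin{lemma}[{\cite[Lemma~3.1]{DS07}}]\label{dslemma}
Let $B_1$ and $B_2$ be Euclidean balls and let $V\subset B_1\times B_2$ be a subvariety of pure dimension whose non-empty fibers over $B_2$ have pure dimension $\dim V-\dim B_2$.
For each compact $L\subset B_1\times B_2$ there is a constant $C$ such that, for all smooth positive forms $R$ on $B_2$, the mass of $R\wedge[V]$ on $L$ is at most $C(\|R\|+\|dd^cR\|)$, where $\|\cdot\|$ is the mass on $B_2$.
\end{lemma}

\begin{proposition}\label{pptam}
If $X$ is compact and $f(X)$ is in the Fujiki class, then $\PP(Y)\subset\Ta_f(Y)$. If $X$ is compact K\"ahler, then moreover the conclusions of Theorem~\ref{thm1}~(c) hold.
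\end{proposition}

\begin{proof}
Let $T$ be positive plurisubharmonic on $Y\times W$, with $W$ compact K\"ahler. By Propositions~\ref{kalkyl} and \ref{samma}, the inclusion $\PP(Y)\subset\Ta_f(Y)$ follows once $1\otimes T$ is tame along $S\times W$.
It thus suffices to show that $(F_t\times\id_W)^*T$ has locally bounded mass as $t\to0$.

Assume first that $X$ is K\"ahler. Then so is $S\times W$, and Proposition~\ref{massa} gives the tameness. It also gives a positive plurisubharmonic extension $\bar\sigma$ of $\sigma(1\otimes T)$ to the compact K\"ahler manifold
$\overline N\times W$. Let $\Pi\colon\overline N\times W\to X$ be the projection, extend $U_f$ by zero to $\overline N$, and let $\alpha'$ be the pullback of $(f\times\id_W)^*\alpha$ to $\overline N\times W$. By Proposition~\ref{kalkyl},
\[
f^*\pr_*(\alpha\wedge T)=\Pi_*(U_f\wedge\alpha'\wedge\bar\sigma),
\]
and this is in $\PP(X)$ by \eqref{push}. Since $f^*\PS(Y)\subset\PS(X)$ by Proposition~\ref{samma}, and $f^*$ commutes with $\partial$ and $\debar$, we get $f^*\PP(Y)\subset\PP(X)$.
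Now let $W$ be a point and $T$ closed. If $\Omega_0$ is a K\"ahler form on $\overline N$, then $U_f+C\Omega_0^n$ is strongly positive for large $C$, by \eqref{trace} and duality. Hence
\[
f^*T=\Pi_*\big((U_f+C\Omega_0^n)\wedge\bar\sigma\big)-\Pi_*\big(C\Omega_0^n\wedge\bar\sigma\big)
\]
is a difference of closed positive currents.

In the general case let $A=f(X)$. By Hironaka's flattening theorem \cite{Hironaka} there is a modification $A'\to A$ such that the strict transform $X'\to A'$ of $X\to A$ is flat.
Since $A'$ is in the Fujiki class, there is a modification $B\to A'$ with $B$ a compact K\"ahler manifold. Let $j\colon B\to Y$ be the induced mapping, and let
$\Gamma\subset X\times B$ be the irreducible component of $\{f(x)=j(b)\}$ that dominates $B$. Then $\Gamma\to X$ is a modification. Since $\Gamma\subset X'\times_{A'}B$, the fibers of $\Gamma\to B$ have pure dimension $\dim\Gamma-\dim B$.

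Let $K\subset X$ be a closed coordinate ball that $f$ maps into a chart of $Y$, and let $L\subset\C^n\times W$ be a closed ball lying over a chart of $W$.
Let $\Gamma_K$ be the part of $\Gamma$ over $K$ and $K_B$ its image in $B$; then $j(K_B)=f(K)$. Put $J_t(b,v)=j(b)+tv$, and let $T_\delta$ be mollifications of $T$ in the product chart.
For small $t$ and $\delta$, the form $R=(J_t\times\id)^*T_\delta$ is smooth and positive plurisubharmonic near a fixed compact neighborhood $L'$ of $K_B\times L$.
The forms $R$ and $(F_t\times\id)^*T_\delta$ have the same pullback to $\Gamma_K\times L$. Cover this compact set by finitely many products of balls and apply Lemma~\ref{dslemma} to the mapping
$\Gamma\times\C^n\times W\to B\times\C^n\times W$. Since $dd^cR\geq0$, its mass is controlled by that of $R$, and we get
\[
\|(F_t\times\id)^*T_\delta\|_{K\times L}\leq C\,\|(J_t\times\id)^*T_\delta\|_{L'}
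\]
with $C$ independent of $t$ and $\delta$. Letting $\delta\to0$, the mass of $(F_t\times\id)^*T$ in the interior of $K\times L$ is at most a constant times the mass of $(J_t\times\id)^*T$ on $L'$.
The latter is bounded as $t\to0$ by the first case applied to $j$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The general assertions follow from Propositions~\ref{kalkyl} and \ref{gyprop}. The pullback in \cite[Definition~5.1]{SK} is $i^!_{\PS}(1\otimes\mu)$, so (a) follows from Proposition~\ref{samma}.
Parts (b) and (c) are Proposition~\ref{pptam}. Here, for compact $X$, the image $f(X)$ is in the Fujiki class by \cite{Varouchas} if $X$ is K\"ahler, and by resolution of singularities if $Y$ is K\"ahler.
Parts (d) and (e) follow from Propositions~\ref{subm} and \ref{jamfor}, since $\sigma$ is local.
\end{proof}

\begin{remark}\label{mero}
Let $X$ be compact K\"ahler and let $f\colon X\dashrightarrow Y$ be meromorphic, not necessarily dominant. Choose a modification $g\colon X'\to X$ with $X'$ K\"ahler and $f\circ g$ holomorphic, and put
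$f^*\mu=g_*(f\circ g)^*\mu$. Any two such modifications are dominated by a third, so by Proposition~\ref{subm}~(c) this is independent of $g$.
By \eqref{push} we get a linear mapping $f^*\colon\PP(Y)\to\PP(X)$. It commutes with $\partial$ and $\debar$, and by Theorem~\ref{thm2} it induces the usual action of $f$ on cohomology. \qed
\end{remark}

\section{Compatibility with cohomology}\label{cohom}
We keep the notation of Section~\ref{pullback} and fix one of the four cohomology theories. By a \emph{Thom form} we mean any smooth $d$-closed $(n,n)$-form $U$ on $N$ such that $\pi$ is proper on its support and $\pi_*U=1$.
The proof of Theorem~\ref{thm2} consists in replacing $U_f$ by a Thom form that extends to the deformation space $M$.

\begin{lemma}\label{oberoende}
Let $\sigma$ be a closed current on $N$ with $a_c^*\sigma=\sigma$ for all $c\in\C^*$, and let $\xi$ be a dually closed test form on $X$. Then $\langle\sigma,U\wedge\pi^*\xi\rangle$ is the same for all Thom forms $U$.
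\end{lemma}

\begin{proof}
By Lemma~\ref{reps} there is a smooth form $\psi$ on $N$ such that $\sigma-\psi$ is exact. Then $\sigma-a_c^*\psi=a_c^*(\sigma-\psi)$ is exact too. Since $U\wedge\pi^*\xi$ is a dually closed test form,
\[
\langle\sigma,U\wedge\pi^*\xi\rangle=\int_N a_c^*\psi\wedge U\wedge\pi^*\xi .
\]
As $c\to0$, $a_c^*\psi\to\pi^*\psi_X$ locally uniformly, where $\psi_X$ is the pullback of $\psi$ to the zero section. So the left-hand side equals $\int_X\psi_X\wedge\xi$.
\end{proof}

Let $\varpi\colon M\to X\times\C$ be the submersion whose first component is $\kappa$ followed by the projection $Z\to X$ and whose second component is $t$. Locally $\varpi(x,v,t)=(x,t)$.

\begin{lemma}\label{theta}
There is a smooth $d$-closed $(n,n)$-form $\Theta$ on $M$ such that $\varpi$ is proper on its support and $\Theta_0$ is a Thom form.
\end{lemma}

\begin{proof}
The closed subsets of $M$ on which $\varpi$ is proper form a paracompactifying family $\Phi$. Let $\Sigma\subset M$ be the closure of $S\times\C^*$; locally $\Sigma=\{v=0\}$. It has codimension $n$ and $\varpi$ maps it biholomorphically onto $X\times\C$.
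By Lemma~\ref{reps}~(a) for Bott--Chern cohomology, $[\Sigma]=\Theta+\partial\debar\nu$, where $\Theta$ is a smooth $d$-closed $(n,n)$-form, $\nu$ has bidegree $(n-1,n-1)$, and both have support in $\Phi$.
The fibers of $\varpi$ have dimension $n$, so $\varpi_*\nu=0$ and $\varpi_*\Theta=\varpi_*[\Sigma]=1$. Restricting this identity of smooth functions to $t=0$ gives $\pi_*\Theta_0=1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
Let $\mu\in\Ta_f(Y)$ be closed, and choose a closed smooth form $\varphi$ on $Y$ such that $\mu'=\mu-\varphi$ is exact. We must show that the closed current $f^*\mu'$ is exact.
The potentials of $\mu'$ need not be in $\Ta_f(Y)$, so \eqref{deriv} does not apply to them.

Let $\xi$ be a dually closed test form on $X$, and let $\theta$ be a test function on $\C$ that is $1$ on the unit disc. Then $\Xi=\theta(t)\,\Theta\wedge\xi$ is a test form on $M$.
For $t\neq0$, $\Xi_t$ is a dually closed test form on $M_t\simeq X\times Y$, and $1\otimes\mu'$ is exact there. Thus $\langle(1\otimes\mu')_t,\Xi_t\rangle=0$, and \eqref{sigma} gives $\langle\sigma_f(\mu'),\Theta_0\wedge\pi^*\xi\rangle=0$.
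By Proposition~\ref{kalkyl}, Lemma~\ref{oberoende} applies to $\sigma_f(\mu')$. Hence
\[
\langle f^*\mu',\xi\rangle=\langle\sigma_f(\mu'),U_f\wedge\pi^*\xi\rangle=\langle\sigma_f(\mu'),\Theta_0\wedge\pi^*\xi\rangle=0,
\]
and Lemma~\ref{reps}~(b) completes the proof.
\end{proof}

\section{Obstructions to further extensions}\label{obstr}
\subsection{Mappings without a pullback}
Call a holomorphic mapping $g\colon X_0\to Y_0$, with $Y_0$ compact, \emph{unbounded} if there are a test form $\xi$ on $X_0$ and a family of smooth closed positive $(p,p)$-forms $R$ on $Y_0$ of bounded mass such that
$\int g^*R\wedge\xi$ is unbounded.

\begin{lemma}\label{obegr}
Let $g$ be unbounded and let $f=g\times\id\colon X_0\times\Pk^1\to Y_0\times\Pk^1$. There is a closed positive current $T$ on $Y_0\times\Pk^1$, smooth outside $H=Y_0\times\{0\}$, such that $f^*(T|_{(Y_0\times\Pk^1)\setminus H})$ does not extend to a current on $X_0\times\Pk^1$.
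\end{lemma}

\begin{proof}
Take disjoint closed discs $\Delta_j\subset\C^*$ converging to $0$. Let $\eta_j\geq0$ be a smooth $(1,1)$-form of integral $1$ and $\theta_j$ a smooth function, both supported in $\Delta_j$, with $\theta_j=1$ on $\operatorname{supp}\eta_j$.
Choose $\delta_j>0$ so small that $\delta_j\theta_j\to0$ in $C^\infty(\Pk^1)$. By assumption there are smooth closed positive $(p,p)$-forms $R_j$ of mass at most $2^{-j}$ with $|\int g^*R_j\wedge\xi|\geq1/\delta_j$.
Then $T=\sum_jR_j\wedge\eta_j$ is closed, positive, and smooth outside $H$. An extension $\nu$ of its pullback would satisfy $|\langle\nu,\delta_j\theta_j\xi\rangle|\geq1$ for all $j$, although these test forms tend to $0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm3}~(a)]
By Lemma~\ref{obegr} it suffices to find an unbounded mapping of type (i), one of type (ii), and one from $\C$ to $\Pk^2$.

(i): We use a quotient of Hopf type. Let
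\[
Q=\big\{[x:y]\in\Pk^5: x,y\in\C^3\setminus\{0\}\big\}\big/\big\langle[x:y]\mapsto[x:2y]\big\rangle .
\]
The function $u=\log(|y|^2/|x|^2)$ is proper on the covering domain and is increased by $\log4$ by the generator, so $Q$ is a compact complex manifold. The group $GL_3(\C)\times GL_3(\C)$ acts transitively on it, and
\[
\omega_Q=dd^c\log|x|^2+dd^c\log|y|^2+du\wedge d^cu
\]
is a Hermitian form. We show that the inclusion of $Q\times\{0\}$ in $Q\times\Pk^1$ is unbounded, with $\xi=\omega_Q$.

For $\delta>0$ define $j_\delta\colon\Pk^2\to Q$ by $j_\delta[x]=[x:(x_0,x_1,\delta x_2)]$, and let $\ell_m=\{x_m=0\}\subset\Pk^2$. The restriction of $j_\delta$ to $\ell_2$ is independent of $\delta$.
On $\ell_0$ we have $u\circ j_\delta=u_\delta(s)=\log\big((1+\delta^2e^s)/(1+e^s)\big)$, where $s=\log|x_2/x_1|^2$. Since $u_\delta'(s)\to-e^s/(1+e^s)$, Fatou's lemma gives
\begin{equation}\label{area}
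\int_{\ell_0}j_\delta^*\omega_Q\geq\int_{\mathbb R}u_\delta'(s)^2\,ds\to\infty,\qquad\delta\to0.
\end{equation}

Let $w=w_1/w_0$ be the coordinate on $\Pk^1$. For $k\geq1$ and $c>0$, let $D$ be the divisor of $w_0x_0^k-cw_1x_2^k$ in $\Pk^2\times\Pk^1$, and let
\[
T_\delta=k^{-1}(j_\delta\times\id)_*[D].
\]
As $c\to\infty$ we have $k^{-1}[D]\to[\ell_2\times\Pk^1]+k^{-1}[\Pk^2\times\{0\}]$. Given $\delta$, we choose first $k$ and then $c$ large. In this way the masses of the closed positive currents $T_\delta$ are bounded independently of $\delta$.
The slice $C_w$ of $T_\delta$ over $w$ is $k^{-1}(j_\delta)_*$ of the divisor of $w_0x_0^k-cw_1x_2^k$ in $\Pk^2$. It is weakly continuous in $w$, and $C_0=(j_\delta)_*[\ell_0]$.

It remains to smooth $T_\delta$. Let $\varrho$ be a smooth probability measure with support near the identity in $(GL_3(\C)\times GL_3(\C))\times GL_2(\C)$, and let $R=\int\gamma_*T_\delta\,d\varrho(\gamma)$.
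This current is closed and positive, and it is smooth since the group acts transitively on $Q\times\Pk^1$. Writing $\gamma=(\gamma_1,\gamma_2)$ we have
\[
I(w):=\int_{Q\times\{w\}}R\wedge\omega_Q=\int\big\langle C_{\gamma_2^{-1}w},\gamma_1^*\omega_Q\big\rangle\,d\varrho(\gamma),
\]
because both sides are continuous and represent the direct image of $R\wedge\omega_Q$ on $\Pk^1$. As the support of $\varrho$ shrinks, the mass of $R$ tends to that of $T_\delta$, and $I(0)\to\langle C_0,\omega_Q\rangle$.
By \eqref{area} the inclusion is unbounded.

(ii): Let $B$ be the blowup of $\Pk^1_w\times\Pk^1_\zeta$ at $(0,0)$, and let $g\colon Q\times B\to Q\times\Pk^1\times\Pk^1$ be the induced blowup. If $\theta$ is a test function on $\C$ that is $1$ near $0$, then
\[
\xi=\theta(w)\theta(\zeta)\,dd^c\log(|w|^2+|\zeta|^2)\wedge\omega_Q
\]
extends smoothly across the exceptional divisor. Let $R$ and $I$ be as in (i), and let $\eta\geq0$ be a smooth $(1,1)$-form of integral $1$ on $\Pk^1_\zeta$. For a product metric the forms $R\wedge\eta$ have bounded mass, and
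\[
\int g^*(R\wedge\eta)\wedge\xi=\int_\zeta\theta(\zeta)\,\eta\int_w\theta(w)I(w)\,dd^c_w\log(|w|^2+|\zeta|^2).
\]
This tends to $I(0)$ as the support of $\eta$ shrinks to $0$. So $g$ is unbounded.

(iii): Let $g\colon\C\to\C^2\subset\Pk^2$, $g(z)=(z,e^z)$. By the classical dimension count there is a polynomial $P\neq0$ of degree at most $k$ such that $P\circ g$ vanishes to order at least $k(k+3)/2$ at $0$.
Since $e^z$ is transcendental, $P\circ g\not\equiv0$. The form
\[
R=k^{-1}dd^c\log\big(|P(y)|^2+\delta(1+|y|^2)^k\big)
\]
is smooth, closed, and positive on $\Pk^2$ and has mass $1$. As $\delta\to0$, $g^*R\to k^{-1}[\operatorname{div}(P\circ g)]$, which has mass at least $(k+3)/2$ at $0$. So $g$ is unbounded, with any test function $\xi\geq0$ such that $\xi(0)=1$.
\end{proof}

In (i) the manifold $X=Q\times\Pk^1$ has dimension $6$. By Remark~\ref{yta} there is no such example with $X$ compact of dimension at most $2$. We do not know the least possible dimension.

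\subsection{The need for a generalized limit}
The last step of the next proof is the classical argument showing that a finitely additive measure on $\N$ that vanishes on finite sets is either zero or not Borel.

\begin{proof}[Proof of Theorem~\ref{thm3}~(b)]
Let $(z,w)$ be the coordinates on $\Pk^1\times\Pk^1$, $\omega$ the Fubini--Study form in $z$, and $s=-\log|w|^2$.
Let $\eta$ be $s^{-2}ds\wedge d^cs$ where $s>1$ and $0$ elsewhere. This is a finite positive measure on $\Pk^1_w$. Near $w=0$ we have $\eta=dd^c(-\log s)$; there is no atom at $0$ since $\log s=o(s)$.

Let $\theta$ be a smooth real function that is $0$ on $(-\infty,1]$ and $1$ on $[2,\infty)$. For $A\subset\N=\{1,2,\ldots\}$ put
\[
\theta_A(s)=\sum_{j\in A}\big(\theta(2^{-j}s)-\theta(2^{-j-1}s)\big).
\]
The $j$th term is supported where $2^j\leq s\leq2^{j+2}$. So $\theta_A$, $s\theta_A'$, and $s^2\theta_A''$ are bounded uniformly in $A$. Also, $\theta_\N=1$ for $s\geq4$.
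Fix a non-constant smooth real function $\psi$ on $\Pk^1$ and let $u_A=\psi(z)\theta_A(s)$. By these bounds there is a constant $C$, independent of $A$, such that the closed current
\[
T_A=dd^cu_A+C(\omega+\eta)
\]
is positive outside $\{w=0\}$. Near this line $T_A$ has local potentials that are bounded above and plurisubharmonic outside the line. Such functions extend as plurisubharmonic functions, so $T_A\geq0$ everywhere.
By dominated convergence, $A\mapsto T_A$ is weakly continuous on the Cantor space $2^\N$.

Suppose that $L$ is a linear extension of $f^*$ that is Borel on the closed positive $(1,1)$-currents. Then
\[
m(A)=\langle LT_A-LT_\emptyset,\psi\rangle=\langle L\,dd^cu_A,\psi\rangle
\]
is a Borel function on $2^\N$ that is additive on disjoint sets. If $A$ is finite, then $u_A$ is smooth and vanishes near $\{w=0\}$, so $m(A)=0$. The function $u_\N$ is smooth and equals $\psi$ near $\{w=0\}$, so
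$m(\N)=\int\psi\,dd^c\psi\neq0$.

In particular, $m(A)$ does not change if $A$ is modified by a finite set. A Borel subset of $2^\N$ that is invariant under such modifications is meager or comeager, by the topological zero-one law \cite[Theorem~8.47]{Kechris}.
Hence $m$ equals a constant $c$ on a comeager set. For $k=2,3$ and $l=1,\ldots,k$, the mapping $\{1,\ldots,k\}^\N\to2^\N$, $x\mapsto\{j:x_j=l\}$, is continuous and open, so inverse images of comeager sets are comeager.
By Baire's theorem, $\N$ can thus be partitioned into $k$ sets on each of which $m=c$. We get $2c=m(\N)=3c$, so $m(\N)=0$. This is a contradiction.
\end{proof}

\end{document}
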